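\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}

\title{\bf A short proof of the Uncertainty Principle for thin sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Kovrizhkin's inequality $\int |f|^2 \lesssim \int_{E^c}|f|^2+\int_{\Sigma^c}|\hat f|^2$ for sets $E$ and $\Sigma$ that are $\epsilon$-thin at two compatible scales $\rho_1$ and $\rho_2$. We pair two windowed Fourier transforms, one with a compactly supported window and one with a band-limited window, and apply one elementary estimate to their slices. The argument covers all dimensions and all compatible scales, with constants as uniform as in the original proof.
\end{abstract}

\section{Introduction}

Every way of saying that a nonzero function and its Fourier transform cannot both live mostly on small sets gives a version of the Uncertainty Principle; see \cite{HJ} and \cite{FS} for surveys. This paper concerns inequalities
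\begin{equation}\label{UP}
\int |f|^2\le C\Big(\int_{E^c}|f|^2+\int_{\Sigma^c}|\hat f|^2\Big),\qquad f\in L^2(\R^d),
\end{equation}
where $E,\Sigma\subset\R^d$ are measurable and $\hat f(\xi)=\int f(y)e^{-2\pi i y\cdot\xi}dy$. We write $D(x,r)$ for the open disc with center $x$ and radius $r$, and $\|\cdot\|$ for the $L^2$ norm. The classical case of \eqref{UP} is that of two sets of finite measure, due to Amrein and Berthier \cite{AB}; see also \cite{B} and \cite{N}.

In two other cases smallness is measured by local density. The Logvinenko--Sereda theorem \cite{LS} yields \eqref{UP} when $\Sigma$ is compact and $E^c$ fills a fixed proportion of every disc of some fixed radius. Shubin, Vakilian and Wolff \cite{SVW} proved \eqref{UP} when both sets have small density in all the discs $D(x,\min(1,1/|x|))$.

Kovrizhkin \cite{K} connected these results by allowing the two sets to have different scales. Let $\rho_1,\rho_2:[0,\infty)\to(0,\infty)$ be continuous and non-increasing, and assume that for some $C_1,C_2>0$
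\begin{equation}\label{compat}
t\,\rho_2\Big(\frac{C_1}{\rho_1(t)}\Big)\le C_2\qquad\text{for all }t\ge0.
\end{equation}
The sets $E$ and $\Sigma$ are \emph{$\epsilon$-thin with respect to $\rho_1$ and $\rho_2$} if, for all $x\in\R^d$,
\begin{equation}\label{thin}
\begin{aligned}
|E\cap D(x,\rho_1(|x|))|&\le\epsilon\,|D(x,\rho_1(|x|))|,\\
|\Sigma\cap D(x,\rho_2(|x|))|&\le\epsilon\,|D(x,\rho_2(|x|))|.
\end{aligned}
\end{equation}
Our purpose is to give a simple proof of his theorem.

\begin{thm}[Kovrizhkin]\label{main}
There is a constant $c_d>0$, depending only on $d$, with the following property. If $\rho_1,\rho_2$ satisfy \eqref{compat} and $E,\Sigma$ satisfy \eqref{thin} with $\epsilon\le c_d(1+C_1+C_2)^{-d}$, then for every $f\in L^2(\R^d)$
\[
\int |f|^2\le 2\Big(\int_{E^c}|f|^2+\int_{\Sigma^c}|\hat f|^2\Big).
\]
\end{thm}

Theorem 1 of \cite{K} asserts only that suitable $\epsilon$ and $C$ exist. We have included the uniformity in $\rho_1,\rho_2$ which the proof there provides, and which is used there to pass to the Logvinenko--Sereda limit. Section \ref{counter} shows that the exponent $-d$ is optimal.

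As observed in \cite{K}, the statement is invariant under dilations. For $a>0$ the substitution
\begin{equation}\label{scale}
f(y),\ E,\ \Sigma,\ \rho_1(t),\ \rho_2(t)\ \longmapsto\ a^{d/2}f(ay),\ a^{-1}E,\ a\Sigma,\ a^{-1}\rho_1(at),\ a\rho_2(t/a)
\end{equation}
preserves \eqref{compat} and \eqref{thin}, with the same $C_1,C_2,\epsilon$, and preserves the three integrals in \eqref{UP}.

The proof in \cite{K} follows \cite{SVW}. It splits the identity into two dyadic sums of operators, one small on $E$ and the other small on $\Sigma$, and verifies Schur's test for their kernels in four lemmas. Qu, Zhao and Duan \cite{QZD} also use dyadic sums and Schur's test in their Dunkl analogue for power scales. The work closest in method to ours is that of Wang and Wang \cite{WW}, who treat the scales $\rho_1=\rho_2=\min(1,\kappa/t)$ by a splitting in phase space. They use an anti-Wick operator with a Gaussian window and the symbol $x^2/(x^2+\xi^2)$, compute its kernel and apply Schur's test. For $d=1$ and $\kappa\le1$ this gives an explicit range of $\epsilon$ much better than ours. They also show that no uniform constant in \eqref{UP} exists for $\epsilon\ge\frac12$.

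The idea of a splitting into two parts thus comes from \cite{SVW} and \cite{K}, and a phase-space form of it appears in \cite{WW}. What we add is the use of two \emph{different} windows, one supported in a disc and the other having its Fourier transform supported in a disc. Phase space can then be cut sharply, and each slice is a problem at a single scale. No dyadic decomposition, kernel estimate or tail estimate is needed. Apart from Plancherel's theorem, Fubini's theorem and the Cauchy--Schwarz inequality, we use only Vitali's covering lemma \cite[Theorem 1.2]{H}: \emph{every family of discs with bounded radii has a countable disjoint subfamily whose concentric five-fold enlargements cover the union of the family.}

\section{Proof of Theorem 1}

We will show that, under the hypotheses of the theorem,
\begin{equation}\label{angle}
|\langle u,v\rangle|\le\tfrac12\|u\|\,\|v\|
\end{equation}
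whenever $u,v\in L^2$, $u$ vanishes outside $E$ and $\hat v$ vanishes outside $\Sigma$. The theorem follows by a standard argument. Take $u=\chi_Ef$ and $\hat v=\chi_\Sigma\hat f$, and put $S=\|u\|^2+\|v\|^2$. By \eqref{angle} we have $\|u+v\|^2\le\frac32S$, so
\[
S=\langle f,u+v\rangle\le\|f\|\,(\tfrac32S)^{1/2}.
\]
Hence $S\le\frac32\|f\|^2$, and
\[
\int_{E^c}|f|^2+\int_{\Sigma^c}|\hat f|^2=2\|f\|^2-S\ge\tfrac12\|f\|^2 .
\]

Thinness enters through the following lemma. It is a crude dual form of the large sieve inequality of Donoho and Logan \cite{DL} (see also \cite{HL}), combined with a covering argument like the one in \cite[Lemma 2]{K}.

\begin{lem}\label{one}
Let $r,R>0$ and let $A\subset\R^d$ be measurable. Suppose that for each $y\in A$ there is a radius $0<r_y\le r$ with $|A\cap D(y,r_y)|\le\epsilon|D(y,r_y)|$. If $w\in L^2$ vanishes outside $A$, then
\[
\int_{|\xi|\le R}|\hat w|^2\le4(5+6rR)^d\epsilon\int|\hat w|^2 .
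\]
\end{lem}

\noindent{\bf Proof of Lemma \ref{one}.}
Put $s=1/(6R)$ and $\lambda=(5+6rR)^d\epsilon$, and fix $z\in\R^d$. By Vitali's lemma there are points $y_i\in A\cap D(z,s)$ such that the discs $D(y_i,r_{y_i}/5)$ are disjoint and the discs $D(y_i,r_{y_i})$ cover $A\cap D(z,s)$. The disjoint discs lie in $D(z,s+r/5)$, so
\[
|A\cap D(z,s)|\le\epsilon\sum_i|D(y_i,r_{y_i})|\le5^d\epsilon\,|D(z,s+r/5)|=\lambda|D(z,s)|.
\]
In terms of $\phi=\chi_{D(0,s)}/|D(0,s)|$, this says that $\chi_A*\phi\le\lambda$. By Cauchy--Schwarz,
\[
|w*\phi|^2\le(\chi_A*\phi)\,(|w|^2*\phi)\le\lambda\,(|w|^2*\phi).
\]
Integration and Plancherel's theorem give $\|\hat w\hat\phi\|^2\le\lambda\|\hat w\|^2$. Finally, for $|\xi|\le R$ we have $\hat\phi(\xi)=\int\phi(y)\cos(2\pi y\cdot\xi)\,dy\ge\cos\frac\pi3=\frac12$. \hfill$\square$

\medskip

We now fix $u,v$ as in \eqref{angle} and choose the two windows:
\[
g=\chi_{D(0,1)},\qquad \hat h=\hat g\,\chi_{D(0,1)}.
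\]
The function $h$ is real and bounded, and $\int gh=\|h\|^2>0$ because $\hat g$ is continuous and $\hat g(0)>0$. Define
\begin{align*}
U(x,\xi)&=\int u(y)g(y-x)e^{-2\pi iy\cdot\xi}dy,\\
V(x,\xi)&=\int v(y)h(y-x)e^{-2\pi iy\cdot\xi}dy.
\end{align*}
Plancherel's theorem in $\xi$, followed by integration in $x$, gives the usual orthogonality relations \cite[Chapter 3]{G}:
\begin{equation}\label{moyal}
\|U\|=\|g\|\,\|u\|,\qquad\|V\|=\|h\|\,\|v\|,\qquad\iint U\overline V=\|h\|^2\langle u,v\rangle .
\end{equation}
The Fourier transform of a product is a convolution, so we also have
\begin{equation}\label{dual}
V(x,\xi)=e^{-2\pi ix\cdot\xi}\int\hat v(\eta)\hat h(\xi-\eta)e^{2\pi ix\cdot\eta}d\eta .
\end{equation}

By continuity, $\rho_1(a)=4a$ for some $a>0$. After the dilation \eqref{scale}, applied at the outset, we may therefore assume that $\rho_1(1)=4$. Put $t(x)=\max(1,|x|-1)$, so that $|x|\le2t(x)$, and let
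\[
\Omega=\Big\{(x,\xi):\ |\xi|\le1+\frac{C_1}{\rho_1(t(x))}\Big\}.
\]
The next lemma says that $U$ is small on $\Omega$ and $V$ is small off $\Omega$.

\begin{lem}\label{two}
Let $\delta^2=4\cdot29^d(1+C_1+C_2)^d\epsilon$. Then
\[
\iint_\Omega|U|^2\le\delta^2\|U\|^2\qquad\text{and}\qquad\iint_{\Omega^c}|V|^2\le\delta^2\|V\|^2 .
\]
\end{lem}

\noindent{\bf Proof of Lemma \ref{two}.}
Fix $x$ and put $r=\rho_1(t(x))\le4$. The function $U(x,\cdot)$ is the Fourier transform of a function vanishing outside $A=E\cap D(x,1)$, and this set satisfies the hypothesis of Lemma \ref{one}. Indeed, if $|x|\ge2$, then every $y\in A$ has $|y|\ge t(x)$, and we take $r_y=\rho_1(|y|)\le r$. If $|x|<2$, then $r=4$ and $A\subset D(e,4)$ for any unit vector $e$. In this case $|A|\le\epsilon|D(e,4)|$ by \eqref{thin}, and we take $r_y=4$. Apply Lemma \ref{one} with $R=1+C_1/r$, for which $5+6rR\le29+6C_1$, and integrate in $x$. This proves the first inequality.

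Next fix $\xi$. We may assume that $|\xi|>1$, since otherwise $(x,\xi)\in\Omega$ for all $x$. Put $r=\rho_2(|\xi|-1)$. If $(x,\xi)\notin\Omega$, then $|\xi|-1>C_1/\rho_1(t(x))$, so monotonicity and \eqref{compat} give
\[
|x|\,r\le2t(x)\,\rho_2\Big(\frac{C_1}{\rho_1(t(x))}\Big)\le2C_2 .
\]
Thus this slice of $\Omega^c$ lies in $\{|x|\le R\}$, where $R=2C_2/r$. By \eqref{dual}, $|V(x,\xi)|=|\hat w(-x)|$ for a function $w$ vanishing outside $A=\Sigma\cap D(\xi,1)$. For $y\in A$ we take $r_y=\rho_2(|y|)\le r$. Apply Lemma \ref{one}, now with $5+6rR=5+12C_2$, and integrate in $\xi$. \hfill$\square$

\medskip

Split the integral in \eqref{moyal} between $\Omega$ and $\Omega^c$. By Cauchy--Schwarz and Lemma \ref{two},
\[
\|h\|^2|\langle u,v\rangle|\le\iint_\Omega|UV|+\iint_{\Omega^c}|UV|\le2\delta\|U\|\,\|V\|=2\delta\|g\|\,\|h\|\,\|u\|\,\|v\|.
\]
This gives \eqref{angle} when $\delta\le\|h\|/(4\|g\|)$. So the theorem holds with
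\[
c_d=\frac{\|h\|^2}{64\cdot29^d\,\|g\|^2}.
\]
This completes the proof of {\bf Theorem \ref{main}}. \hfill$\square$

\begin{rem}
Continuity served only to arrange that $\rho_1(1)=4$. One can omit the dilation and the case $|x|<2$ by taking $t(x)=\max(0,|x|-1)$. The two applications of Lemma \ref{one} then have $rR\le\rho_1(0)+C_1$ and $rR\le\rho_2(0)+C_2$, the second with $R=1+C_2/r$. Hence the conclusion holds for all positive non-increasing $\rho_1,\rho_2$ satisfying \eqref{compat}, provided $\epsilon$ may also depend on $\rho_1(0)$ and $\rho_2(0)$.
\end{rem}

\section{Counterexamples}\label{counter}

This section is not used in the proof above. The necessity of a condition of the form \eqref{compat} is shown in \cite[Lemma 5]{K}. A comb of bumps, similar to the one used there for $d=1$, shows that the threshold in Theorem \ref{main} has the right order when $C_1=C_2$ is large, even if the constant $2$ is replaced by any other fixed constant.

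For $\kappa>0$ let $\rho_1(t)=\rho_2(t)=\min(\frac12,\kappa/t)$. Since $\kappa/\rho_1(t)\ge t$, condition \eqref{compat} holds with $C_1=C_2=\kappa$.

\begin{lem}\label{three}
For every $C>0$ there is $L\ge1$ such that, for all large $\kappa$, inequality \eqref{UP} with the constant $C$ fails for some pair of sets that are $(2L/\kappa)^d$-thin with respect to these $\rho_1$ and $\rho_2$.
\end{lem}

\noindent{\bf Proof of Lemma \ref{three}.}
Fix a real, even $\psi\in C_c^\infty(D(0,1))$ with $\|\psi\|=1$. Choose $L\ge1$ so that $\tau=\int_{|y|>L}|\hat\psi|^2$ satisfies $2C\tau<1$. For $N=\kappa/L>2$ put
\[
E=\Sigma=\bigcup_{n\in\Z^d,\ |n|\le\kappa}D(n,1/N).
\]
If $|x|\le2\kappa$, the testing disc is $D(x,\frac12)$. Its integer translates are disjoint, so
\[
|E\cap D(x,\tfrac12)|\le|D(0,1/N)|=(2L/\kappa)^d\,|D(x,\tfrac12)|.
\]
If $|x|>2\kappa$, the testing disc misses $E$. So the sets have the stated thinness.

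Define $f$ by the first formula below. The second follows by Poisson summation:
\[
f(x)=\sum_{n\in\Z^d}\hat\psi(n/N)\,\psi(N(x-n)),\qquad
\hat f(\xi)=\sum_{n\in\Z^d}\hat\psi(\xi/N)\,\psi(N(\xi-n)).
\]
In each sum the $n$-th term is supported in $D(n,1/N)$, and these discs are disjoint. Therefore
\[
\int|f|^2=N^{-d}\sum_n|\hat\psi(n/N)|^2,\qquad
\int_{E^c}|f|^2=N^{-d}\sum_{|n|>LN}|\hat\psi(n/N)|^2,
\]
\[
\int_{\Sigma^c}|\hat f|^2=\int|\psi(z)|^2\,N^{-d}\sum_{|n|>LN}\big|\hat\psi(n/N+z/N^2)\big|^2\,dz .
\]
These are Riemann sums of the Schwartz function $|\hat\psi|^2$, and as $N\to\infty$ the three integrals tend to $1$, $\tau$ and $\tau$. Since $2C\tau<1$, inequality \eqref{UP} fails for all large $\kappa$. \hfill$\square$

\end{document}
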